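# The Exact Exponent of Cover Computation for Uninterpreted Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covers, or uniform quantifier-free interpolants, take the place of quantifier elimination for equality with uninterpreted symbols (EUF). Calvanese, Ghilardi, Gianola, Montali and Rivkin showed how to compute them by constrained superposition.

We give a cover algorithm whose worst-case exponent is optimal. Over a finite signature with maximal function arity $r\ge2$, it eliminates $k$ variables from $n\ge k$ flat literals in time $n^{(1-1/r)k+o(k)}$. For $n\ge 2k$ we prove a matching unconditional lower bound on the size of covers. No algorithm with output in conjunctive or disjunctive normal form can attain this exponent.

We also settle the conjecture that covers for database signatures can be computed in time $O(n\log n)$. It holds when all symbols are at most unary. One binary relation already forces quadratic size.

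## 1 Introduction

Exact symbolic model checking repeatedly projects variables out of a constraint. In a theory without quantifier elimination one can use the strongest quantifier-free consequence of the projection, called its *cover* by Gulwani and Musuvathi [6]. For a universal theory, computing covers amounts to eliminating quantifiers in the model completion [1,2]. For EUF, the existence of that completion goes back to Winkler [11]; see also Jeřábek [8].

The main algorithmic theorem of Calvanese et al. [1, Section 5] states that a constrained Superposition Calculus computes EUF-covers, as conjunctions of Horn clauses. Ghilardi, Gianola and Kapur [5] observe that its termination argument yields a doubly exponential bound, and they give two singly exponential algorithms. One returns a disjunctive normal form. The other returns a compressed description that unravels to a conjunctive normal form, and they exhibit an input on which it is exponential. For *database signatures*, whose function symbols are at most unary, [1, Section 6] proves a quadratic bound and conjectures that $O(n\log n)$ may be possible.

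In this paper we determine the exponent of the problem. Let $r\geq 2$ be the maximal arity of a function symbol and put
$$\alpha=1-1/r .$$
For $k$ existential variables and $n$ flat literals, we prove the following.

1. A cover can be computed as an ordinary formula in time $n^{\alpha k+o(k)}$, and with shared subexpressions in time $2^{O(k)}n^{\alpha k+O(1)}$ (Theorem 1).
2. For some inputs, every cover has at least $(n-k)^{\alpha k-r+2}$ distinct subterms (Theorem 2). In terms of $n$ alone, the worst-case cost is $n^{(\alpha+o(1))n}$ (Corollary 1).
3. Both normal forms require size $n^{(1-o(1))n}$ (Proposition 1). For binary symbols, our bound is thus essentially the square root of a lower bound for the unravelled outputs of [1,5].
4. The conjecture of [1] holds exactly when the relation symbols are also at most unary (Theorem 3).

Section 3 shows that the terms needed to detect an inconsistency lie in one of few small sets. Section 4 turns these sets into a cover. Section 5 proves the lower bounds and treats database signatures.

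## 2 Preliminaries

We fix a finite single-sorted signature $\Sigma$ with equality. Constants hidden in $O(\cdot)$ depend only on $\Sigma$. Sizes count symbols, and time is measured on a random access machine. Logarithms are to base 2, and $\log^*$ is the iterated logarithm.

### 2.1 Covers

Let $\phi(\underline e,\underline y)$ be a conjunction of literals, which we also view as a set. The $\underline e$ are *existential variables* and the $\underline y$ are *parameters*. An expression is *$\underline e$-free* if it contains no existential variable. A *cover* of $\exists\underline e\,\phi$ is a quantifier-free consequence $\psi(\underline y)$ of $\phi$ that implies every $\underline e$-free quantifier-free consequence of $\phi$.

Let $\mathcal M$ be a $\Sigma$-structure and $\mathcal I$ an assignment to $\underline y$ in $\mathcal M$. The pair $(\mathcal M,\mathcal I)$ is *extendable* if some extension of $\mathcal M$ satisfies $\exists\underline e\,\phi$ under $\mathcal I$.

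**Lemma 1** ([1, Section 3]). *A quantifier-free $\psi(\underline y)$ is a cover of $\exists\underline e\,\phi$ iff (i) $\phi\to\psi$ is valid and (ii) every pair satisfying $\psi$ is extendable.*

Quantifier-free formulae pass to substructures, so a cover is true in exactly the extendable pairs.

### 2.2 Inputs and outputs

A *flat literal* has one of the forms
$$f(\underline a)=b,\qquad a=b,\qquad a\ne b,\qquad R(\underline a),\qquad\neg R(\underline a),$$
where $a,b,\underline a$ are variables and $f$ has positive arity. The flat inputs of [1] may also contain $\underline e$-free terms in place of parameters. We treat such terms, and constants, as additional parameters. By Lemma 1, they can be substituted back into the cover. Any conjunction of literals can be flattened in linear time by naming its subterms.

For $2\le k\le n$, an *$(n,k)$-input* is a formula $\exists\underline e\,\phi$ with at most $n$ flat literals and at most $k$ existential variables. When $k=n$ we drop the restriction on the number of variables. We assume that all the variables in $V=\underline e\cup\underline y$ occur in $\phi$. Hence $|V|=O(n)$ and $|\underline e|=O(k)$.

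We consider two output formats. A *formula* is an ordinary quantifier-free $\Sigma$-formula, written out in full. A *circuit* is such a formula stored as a dag, with both subterms and subformulae shared. The *dag-format* of [1], which abbreviates terms by acyclic explicit definitions, is a special kind of circuit. Neither format extends the language, for instance by conditional terms.

## 3 Runs and Dictionaries

Fix an $(n,k)$-input $\exists\underline e\,\phi$.

### 3.1 Testing extendability

The following test serves only in the analysis. It is a semantic version of a single branch of the tableaux algorithm of [5].

Fix $(\mathcal M,\mathcal I)$. A *state* is a map $h$ on $V$ that agrees with $\mathcal I$ on $\underline y$. Its values are elements of $\mathcal M$ or *new* elements outside $\mathcal M$. Variables $a,b$ are *linked* in $h$ if $\phi$ contains $a=b$ (in either orientation), or contains $f(\underline a)=a$ and $f(\underline b)=b$ with $h(\underline a)=h(\underline b)$. There are two kinds of steps.

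**Merge.** If $a,b$ are linked, $h(a)$ is new and $h(a)\ne h(b)$, replace the value $h(a)$ everywhere by $h(b)$.

**Define.** If $f(\underline a)=a$ is in $\phi$, $h(\underline a)$ lies in $\mathcal M$ and $h(a)$ is new, replace the value $h(a)$ everywhere by $f^{\mathcal M}(h(\underline a))$.

A state has a *conflict* in the following cases:

- **(C1)** some literal of $\phi$ has all its variables mapped into $\mathcal M$ and is false there;
- **(C2)** two linked variables have distinct values, both in $\mathcal M$;
- **(C3)** $\phi$ contains $a\ne b$ with $h(a)=h(b)$, or $R(\underline a)$ and $\neg R(\underline b)$ with $h(\underline a)=h(\underline b)$.

A *run* starts by giving distinct new values to the $\underline e$. It then performs steps, in any order, until there is a conflict or no step applies.

**Example 1.** Take $f(e,y)=z\wedge f(e,x)=u\wedge f(u,u)=u'\wedge u'\ne w$, with $e,u,u'$ existential. If $x$ and $y$ have different values, no step applies. Otherwise Merge gives $u$ the value of $z$, and Define gives $u'$ the value of $f(z,z)$. The cover is $x=y\to f(z,z)\ne w$.

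**Lemma 2.** *If some state $h$ has no conflict and admits no step, then $(\mathcal M,\mathcal I)$ is extendable.*

*Proof.* Linked variables have equal values, because neither Merge nor (C2) applies. Add the new values of $h$ to the support of $\mathcal M$. For each $f(\underline a)=a$ in $\phi$, put $f(h(\underline a))=h(a)$. This is well defined. It also agrees with $\mathcal M$: if $h(\underline a)$ lies in $\mathcal M$, then so does $h(a)$ since Define does not apply, and the literal is true since (C1) fails. Choose the remaining function values arbitrarily.

For each $R(\underline a)$ in $\phi$, add $h(\underline a)$ to $R$. This changes nothing inside $\mathcal M$, again because (C1) fails. The negative literals hold because (C1) and (C3) fail. ∎

**Lemma 3.** *A run has at most $k$ steps.*

*Proof.* Each step removes a new value, so there are at most $|\underline e|$ steps. It remains to show that there are at most $n$.

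Consider the images of the equations of $\phi$ under the current state. Call an image *pending* unless it has the form $w=w$, or involves only elements of $\mathcal M$ and is true there. A step never makes a non-pending image pending. A Define step, or a Merge caused by $a=b$, makes a pending image non-pending. Any other Merge identifies the pending image $f(h(\underline a))=h(a)$ with a different image. So the number of distinct pending images, initially at most $n$, decreases at every step. ∎

### 3.2 Naming the values of a run

A *code* is a pair $(\rho,X)$ such that:

- $\rho:V\to V$ is idempotent and fixes the parameters;
- $X$ is a set of existential variables fixed by $\rho$;
- $\mu+|X|\le k$, where the *weight* $\mu$ is the number of variables moved by $\rho$.

A code assigns $\underline e$-free terms as *names* to some variables. Each parameter names itself. As long as $\phi\rho$ has a literal $f(\underline a)=x$ with $x\in X$ unnamed and all of $\underline a$ named, take the first such literal and give $x$ the name $f(\underline t)$, where $\underline t$ are the names of $\underline a$.

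A *dictionary* of the code is its set of names, possibly enlarged by one term $f(\underline t)$ whose arguments are names. It contains $\underline y$, is closed under subterms, and has at most $k-\mu+1$ compound (non-variable) terms. Dictionaries do not depend on $(\mathcal M,\mathcal I)$.

**Lemma 4.** *If a run ends in a conflict, there is a dictionary $D$ such that every element of $\mathcal M$ occurring as a value in the run is the value of a term of $D$.*

*Proof.* If the run has no step, take $D=\underline y$. Otherwise let $h$ be its last state but one, which has no conflict. Along the steps leading to $h$, consider the equivalence on $V$ generated by the pairs $(a,b)$ used in Merge steps. By induction, each state is constant on the current classes, and variables with the same new value are equivalent.

Each Merge joins two distinct classes, one of which has no parameter. Hence every final class contains at most one parameter. Let $\rho$ choose a representative of each final class, preferring a parameter. Its weight $\mu$ is the number of Merge steps, and $h\circ\rho=h$. Let $X$ be the set of existential representatives $x$ with $h(x)$ in $\mathcal M$.

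For $x\in X$, consider the first step giving a value in $\mathcal M$ to a member of the final class of $x$. The variable $a$ of this step belongs to that class. The step is not a Merge, for its variable $b$ would be a member of the class that already had such a value. So it is a Define step, with a literal $f(\underline a)=a$ and $\rho(a)=x$. Distinct $x$ give distinct steps. By Lemma 3, $(\rho,X)$ is therefore a code.

In the literal just found, each $\rho(a_i)$ is a parameter or a member of $X$ associated with an earlier step. By induction, every $x\in X$ receives a name, though possibly through a different literal. Every literal used for naming has all its variables mapped into $\mathcal M$ by $h$, so it is true because (C1) fails. Hence the name of $x$ has value $h(x)$.

Values in $\mathcal M$ never change during a run. The last step adds at most one further value, of the form $f^{\mathcal M}(h(\underline a))$. The extra term of the dictionary names it. ∎

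The next lemma is the source of the exponent $\alpha$. A run with few Merge steps has a short code. A run with many Merge steps has few Define steps, so its terms can be described directly.

**Lemma 5.** *Let $r\ge2$. In time $2^{O(k)}n^{\alpha k+O(1)}$ one can list a family $\mathcal U$ of sets of $\underline e$-free terms such that:*

1. *every dictionary is contained in some $U\in\mathcal U$;*
2. *every $U\in\mathcal U$ contains $\underline y$ and has $O(kn)$ terms, each with at most $k+1$ distinct compound subterms.*

*Proof.* There are at most $4^{|\underline e|}|V|^\mu$ codes of weight $\mu$, and each has $n^{O(1)}$ dictionaries. Put into $\mathcal U$ all dictionaries of codes with $\mu\le\alpha k$.

Any other dictionary $D$ has $d\le k/r+1$ compound terms. Regard them as nodes, each having at most $r$ argument slots, and join every node to its compound arguments.

Consider a connected component, with $d'$ nodes, of the underlying undirected graph. Choose a spanning tree, whose edges account for $d'-1$ slots. Choose also one slot holding a parameter, and overwrite it with a symbol $\square$. Such a slot exists in a smallest term of the component. The number of remaining slots is at most
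$$rd'-(d'-1)-1=(r-1)d'.$$

Doing this in every component produces a *skeleton*, which is determined by:

- an ordered forest with $d$ nodes, a function symbol for each node, a direction and a slot for each edge, and the slots holding $\square$;
- a parameter or a node for each of at most $(r-1)d$ remaining slots.

The first item has $2^{O(d)}$ possibilities and the second at most $(|V|+d)^{(r-1)d}$. Since $(r-1)d\le\alpha k+r-1$, all descriptions with $d\le k/r+1$ can be listed in the stated time. Discard the ill-formed and cyclic ones. In the others, each node denotes a term $t(\underline y,\square)$. For each such description, put into $\mathcal U$ the set
$$U=\underline y\ \cup\ \{\,t(\underline y,y)\mid t\text{ is denoted by a node},\ y\in\underline y\,\}.$$

All compound subterms of a term of $D$ lie in one component, and only one slot of that component was overwritten. Hence $D$ is contained in the set obtained from its skeleton. Property 2 holds by construction. ∎

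## 4 Covers via Balanced Refutations

We now express, for each $U\in\mathcal U$, that $\phi$ can be refuted using true facts about the terms of $U$. The cover will say that there is no such refutation.

A *$U$-literal* is $\bot$, or a possibly negated atom $u=u'$, $f(\underline u)=u'$ or $R(\underline u)$, where $u,u',\underline u$ come from $U\cup\underline e$. There are $n^{O(1)}$ of them.

Given $(\mathcal M,\mathcal I)$, the *axioms* are the literals of $\phi$ and the $\underline e$-free $U$-literals true in $(\mathcal M,\mathcal I)$. Let $c\ge2$ be a constant, to be fixed in Lemma 6. A *derivation from* a set $\Gamma$ of $U$-literals is a sequence of $U$-literals. Each must be an axiom, or a logical consequence of at most $c$ specified premises that occur earlier or belong to $\Gamma$. A *refutation* is a derivation of $\bot$ from $\emptyset$.

### 4.1 Short refutations

As in proof-producing congruence closure [9], we record the work of a union–find structure. We use the following bound of Hopcroft and Ullman [7]: with union by size and path compression, $m$ operations on at most $m$ elements take time $O(m\log^*m)$.

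**Lemma 6.** *There are $c$, depending only on $\Sigma$, and $\ell=O(k\log^*k)$ with the following property. If $(\mathcal M,\mathcal I)$ is not extendable, then for some $U\in\mathcal U$ there is a refutation of length at most $\ell$.*

*Proof.* By Lemmas 2 and 3, a run reaches a conflict within $k$ steps. By Lemmas 4 and 5, some $U\in\mathcal U$ has a term for each of its values in $\mathcal M$.

We follow the run, maintaining a union–find forest on $\underline e$. For every non-root $x$, the equation between $x$ and its parent will have been derived. Each tree is of one of two kinds.

- An *open* tree consists of all variables having a given new value.
- In a *closed* tree all variables have the same value in $\mathcal M$, and an equation has been derived between the root and a term of $U$ with that value.

Initially all trees are open singletons.

Each step, and the final conflict, involves at most two literals of $\phi$. Perform a find, with path compression, on each existential variable in them. Working down from the root, justify each redirected pointer by one transitivity inference.

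Each variable $x$ of these literals now has a representative $\hat x$. It is the root if the tree of $x$ is open, the associated term if the tree is closed, and $x$ itself if $x$ is a parameter. The equation $x=\hat x$ follows from at most two derived literals. If $x,x'$ have the same value, then either $\hat x,\hat x'$ coincide or $\hat x=\hat x'$ is an axiom. A bounded number of axioms and derived literals therefore suffices in each of the following cases.

- For Merge, derive $\hat a=\hat b$. Unite the two trees if $h(b)$ is new, and close the tree of $a$ otherwise.
- For Define, choose $t\in U$ with value $f^{\mathcal M}(h(\underline a))$. Using the axiom $f(\hat a_1,\hat a_2,\dots)=t$, derive $\hat a=t$ and close the tree of $a$.
- For a conflict, derive $\bot$. For (C1), use as an axiom the complement of the false literal, written with representatives. For (C2), use the axiom $\hat a\ne\hat b$. For (C3), the equations above already contradict $\phi$.

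Let $c$ bound the number of premises in these inferences. Apart from pointer redirections, the derivation has $O(k)$ lines. There are $O(k)$ operations on $O(k)$ elements, hence $O(k\log^*k)$ redirections. ∎

### 4.2 Balancing

A disjunction over all these refutations would be too large. We instead search for a refutation by a shallow tree of cuts.

Let $\mathrm{Ax}(A)$ be $\top$ if $A\in\phi$. Otherwise let it be $A$ if $A$ is $\underline e$-free, and $\bot$ if it is not. Define $\underline e$-free formulae by
$$W_0(\Gamma,A)=\begin{cases}\top&\text{if $A$ follows from at most $c$ members of $\Gamma$,}\\ \mathrm{Ax}(A)&\text{otherwise,}\end{cases}$$
$$W_{j+1}(\Gamma,A)=W_0(\Gamma,A)\vee\bigvee_B\bigl(W_j(\Gamma,B)\wedge W_j(\Gamma\cup\{B\},A)\bigr),$$
where $B$ ranges over the $U$-literals. By induction on $j$,
$$\phi\wedge\bigwedge\Gamma\wedge W_j(\Gamma,A)\ \models\ A, \tag{1}$$
and the truth of $W_j(\Gamma,A)$ is preserved when $j$ or $\Gamma$ grows.

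Fix $(\mathcal M,\mathcal I)$. Let $\delta(\Gamma,A)$ be the least $j$ for which $W_j(\Gamma,A)$ is true, or $\infty$ if there is none. Then
$$\delta(\Gamma,A)\le1+\max\{\delta(\Gamma,B),\ \delta(\Gamma\cup\{B\},A)\}. \tag{2}$$

**Lemma 7.** *Let $i,j\ge0$. Suppose that $\delta(\Gamma,B)\le i$ for all $B\in\Delta$, and that $\delta(\Gamma\cup\Delta,A)\le j$. Then*
$$\delta(\Gamma,A)\le\max\{i,j\}+|\Delta|\qquad\text{and}\qquad\delta(\Gamma,A)\le i+j+c .$$

*Proof.* We may take $i,j$ to be integers. The first bound follows by applying (2) once for each member of $\Delta$.

For the second, use induction on $j$, for all $\Gamma$ and $A$. If $W_0(\Gamma\cup\Delta,A)$ is true, it remains true when $\Delta$ is replaced by a suitable subset of size at most $c$, and the first bound gives $i+c$. Otherwise, for some $B$, both $\delta(\Gamma\cup\Delta,B)$ and $\delta(\Gamma\cup\{B\}\cup\Delta,A)$ are at most $j-1$. Remove $\Delta$ from both by induction, and apply (2). ∎

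An *edge* of a derivation is a use of one of its lines as a premise of a later line. The next lemma adapts the depth reduction of Paterson and Valiant [10] and the pebbling argument of Dymond and Tompa [4].

**Lemma 8.** *If $A$ occurs in a derivation from $\Gamma$ with $m$ edges, then for every integer $J\ge2$,*
$$\delta(\Gamma,A)\le 4m/J+c(2^J-2).$$

*Proof.* We first show $\delta(\Gamma,A)\le m$, by induction on the length of the derivation. Its first line $B$ has $\delta(\Gamma,B)=0$, so suppose that $A$ is a later line. If $B$ is never used, delete it. Otherwise move it into $\Gamma$, which removes at least one edge, and apply (2). This settles $J=2$.

Let $J\ge3$ and put $E=c(2^{J-1}-2)$. Let $G_1$ be the shortest initial segment containing at least $m/2$ edges, and let $G_2$ be the rest. Write $m_i$ for the number of edges inside $G_i$, and $w$ for the number from $G_1$ to $G_2$. Then
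$$m_1+m_2+w=m,\qquad m_1,m_2\le m/2+c .$$

Let $\Delta$ be the set of sources of the $w$ crossing edges. Then $G_1$ is a derivation from $\Gamma$, and $G_2$ is a derivation from $\Gamma\cup\Delta$. The statement for $J-1$ gives them the bounds $b_i=4m_i/(J-1)+E$. By Lemma 7, $\delta(\Gamma,A)$ is at most both $b_1+b_2+c$ and $\max\{b_1,b_2\}+w$.

If $w\ge m/J$, the first quantity is
$$\frac{4(m-w)}{J-1}+2E+c\ \le\ \frac{4m}J+2E+c .$$
If $w<m/J$, the second is at most
$$\frac{2m+4c}{J-1}+E+\frac mJ\ \le\ \frac{4m}J+E+2c ,$$
because $2/(J-1)\le3/J$. Finally, $2E+2c=c(2^J-2)$. ∎

### 4.3 The algorithm

**Theorem 1.** *Let $r\ge2$ and $\alpha=1-1/r$. A cover of an $(n,k)$-input can be computed*

*(a) as a formula, in time $n^{\alpha k+O(k\log^*k/\log k)}$;*

*(b) as a circuit, in time $2^{O(k)}n^{\alpha k+O(1)}$.*

*Proof.* (a) The refutations of Lemma 6 have at most $c\ell$ edges. Put $J=\max\{2,\lfloor\frac12\log k\rfloor\}$ and
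$$j=\lceil 4c\ell/J\rceil+c2^J=O(k\log^*k/\log k).$$
Indicating the dependence on $U$ by a superscript, output
$$\psi=\bigwedge_{U\in\mathcal U}\neg W_j^U(\emptyset,\bot).$$
By (1), $\phi$ implies $\psi$. If a pair is not extendable, Lemmas 6 and 8 make some $W_j^U(\emptyset,\bot)$ true in it. So $\psi$ is a cover, by Lemma 1.

If there are $N=n^{O(1)}$ $U$-literals, then $W^U_j$ has at most $(2N+1)^j$ leaves of the form $W_0(\Gamma,A)$. Each leaf is determined by polynomially many congruence closure tests on term dags. Written out in full it has length $2^{O(k)}$, because its terms have depth $O(k)$. By Lemma 5, the total time is $2^{O(k)}n^{\alpha k+O(j)}$. Since $n\ge k$, we have $2^k\le n^{k/\log k}$, and the bound follows.

(b) For each $U$, put $P_0(A)=\mathrm{Ax}(A)$ and
$$P_{i+1}(A)=P_i(A)\vee\bigvee_{\Delta}\ \bigwedge_{B\in\Delta}P_i(B),$$
where $\Delta$ ranges over the sets of at most $c$ $U$-literals that imply $A$. By induction, $\phi\wedge P_i(A)\models A$, and $P_i(A)$ is true whenever $A$ has a derivation from $\emptyset$ of length at most $i$. By Lemmas 1 and 6, $\bigwedge_U\neg P^U_\ell(\bot)$ is a cover. With the $P_i(A)$ shared, each conjunct is built in time $n^{O(1)}$. Lemma 5 gives the bound. ∎

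## 5 Complexity Analysis

We show that $\alpha$ cannot be lowered. The inputs below generalize an example of [6], which is reproduced at the end of Section 5 of [1]. For a symbol $f$ of arity $r\ge2$, write $f[a,b]$ for $f(a,\dots,a,b)$.

**Theorem 2.** *Let $r\ge2$ and $r<k<n$. There is an $(n,k)$-input all of whose covers have at least $(n-k)^{\alpha k-r+2}$ distinct subterms.*

*Proof.* Put $p=n-k$, $d=\lfloor(k-1)/r\rfloor$ and $L=(r-1)d+1$. Then $L\ge\alpha k-r+2$. Let $T(u_1,\dots,u_L)$ be a term with $d$ occurrences of $f$ in which each $u_i$ occurs once. Consider
$$\exists e\,\underline u\ \Bigl(\bigwedge_{j\le p}f[e,y_j]=z_j\ \wedge\ \bigwedge_{i\le L}f[e,x_i]=u_i\ \wedge\ T(\underline u)=w\Bigr). \tag{3}$$
Flattening the last equation takes $d$ literals and $d-1$ further variables. The result has $rd+1\le k$ existential variables and $p+rd+1\le n$ literals.

Let $\psi$ be a cover, and let $\sigma:\{1,\dots,L\}\to\{1,\dots,p\}$. We claim that $t_\sigma=T(z_{\sigma(1)},\dots,z_{\sigma(L)})$ is a subterm of $\psi$. This gives $p^L$ distinct subterms.

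Let $\mathcal M$ be the term algebra generated by the $y_j$, the $z_j$ and $w$, with empty relations. Let $\mathcal I$ send $x_i$ to $y_{\sigma(i)}$ and every other parameter to itself. The pair $(\mathcal M,\mathcal I)$ is not extendable, because (3) forces $u_i=z_{\sigma(i)}$ and hence $t_\sigma=w$.

Obtain $\mathcal M'$ from $\mathcal M$ by changing one value of $f$: on the tuple of immediate subterms of $t_\sigma$, it now returns $w$. The pair $(\mathcal M',\mathcal I)$ is extendable. Indeed, add an element $e$ with $f[e,y_j]=z_j$ for all $j$, and take $u_i=z_{\sigma(i)}$.

So $\psi$ distinguishes the two pairs. If no subterm of $\psi$ had value $t_\sigma$ in $(\mathcal M,\mathcal I)$, then by induction all its subterms would have the same values in both, a contradiction. Thus some subterm becomes $t_\sigma$ under the substitution $x_i\mapsto y_{\sigma(i)}$. As $t_\sigma$ contains no $y_j$, this subterm contains no $x_i$, so it is $t_\sigma$ itself. ∎

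**Corollary 1.** *Let $r\ge2$. For both formulae and circuits, the worst-case size of a smallest cover and the worst-case time needed to compute a cover are:*

1. *$n^{(\alpha+o(1))k}$ for $(n,k)$-inputs, as $k\to\infty$, uniformly in $n\ge2k$;*
2. *$n^{(\alpha+o(1))n}$ for $n$ flat literals with any number of existential variables.*

*For circuits and $n\ge2k>2r$, both quantities are within a factor $2^{O(k)}n^{O(1)}$ of $n^{\alpha k}$.*

*Proof.* The upper bounds are Theorem 1, with $k=n$ for item 2. Distinct subterms need distinct nodes in a circuit, so Theorem 2 applies to both formats. For $n\ge2k$, use $n-k\ge n/2$ and $2^k\le n^{k/\log k}$. For item 2, take $k=n-\lceil n/\log n\rceil$. ∎

### 5.1 Normal forms

No change of strategy or redundancy criterion lets the calculus of [1] achieve Theorem 1: the obstacle is its clausal output. The same holds for the unravelled outputs of both algorithms of [5].

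Let $\mathcal M_*$ be an infinite structure with empty relations, in which all functions and constants take a single value $*$. Among assignments avoiding $*$, the only atoms whose truth value can vary are equations between variables.

**Proposition 1.** *Let $r\ge2$ and $2\le k<n$.*

*(a) For some $(n,k)$-input, every cover in conjunctive normal form has at least $(n-k)^{k-1}$ clauses.*

*(b) For some input with $n$ flat literals and one existential variable, every cover in disjunctive normal form has at least $B_n$ disjuncts, where $B_n$ is the number of partitions of an $n$-element set.*

*In particular, both normal forms require size $n^{(1-o(1))n}$ in the worst case.*

*Proof.* (a) Put $p=n-k$ and eliminate $e_0,\dots,e_{k-1}$ from
$$\bigwedge_{j\le p}f[e_0,y_j]=e_0\ \wedge\bigwedge_{1\le i<k}f[e_{i-1},x_i]=e_i\ \wedge\ e_{k-1}\ne e_0 .$$
The cover is $\bigvee_i\bigwedge_jx_i\ne y_j$. Indeed, if every $x_i$ equals some $y_j$, all the $e_i$ are forced to equal $e_0$. Otherwise let $i$ be the first exception. Take new elements $g\ne g'$, and set $e_l=g$ for $l<i$ and $e_l=g'$ for $l\ge i$. Put $f[g,y_j]=g$ for all $j$, $f[g,x_i]=g'$, and $f[g',b]=g'$ for all $b$. This satisfies all the literals.

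Take a structure $\mathcal M$ with distinct elements $b_1,\dots,b_p$. For each of the $p^{k-1}$ maps $\sigma$, let $\mathcal I_\sigma$ send $y_j$ to $b_j$ and $x_i$ to $b_{\sigma(i)}$. Each $\mathcal I_\sigma$ falsifies some clause of a given clausal cover.

Suppose that $\mathcal I_\sigma$ and $\mathcal I_\tau$, with $\sigma\ne\tau$, falsify the same clause. An atom holds in a product iff it holds in both factors, so the paired assignment in $\mathcal M\times\mathcal M$ falsifies that clause too. But under this assignment some $x_i$ is off the diagonal and every $y_j$ is on it, so the cover is true. This is a contradiction.

(b) The cover of $\exists e\bigwedge_{i\le n}f[e,x_i]=z_i$ is $\bigwedge_{i,j}(x_i=x_j\to z_i=z_j)$. For partitions $\pi,\pi'$ of $\{1,\dots,n\}$, choose an assignment $\mathcal I_{\pi,\pi'}$ in $\mathcal M_*$ that avoids $*$, gives the $x_i$ the equality pattern $\pi$ and the $z_i$ the pattern $\pi'$, and makes every $x_i$ different from every $z_j$. It satisfies the cover iff $\pi$ refines $\pi'$.

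The truth value of each literal depends only on $\pi$ or only on $\pi'$. So a disjunct true under $\mathcal I_{\pi,\pi}$ and $\mathcal I_{\pi',\pi'}$ is also true under $\mathcal I_{\pi,\pi'}$ and $\mathcal I_{\pi',\pi}$, which forces $\pi=\pi'$. Each partition therefore needs its own disjunct.

For the last claim, take $k=n-\lceil n/\log n\rceil$ in (a), and use $B_n=n^{(1-o(1))n}$ in (b). ∎

### 5.2 Database signatures

Now let all function symbols be at most unary, and let $n$ be the size of the input. A cover in dag-format can be computed in time $O(n^2)$ [1, Section 6]. The following theorem decides when the conjectured improvement is possible.

**Theorem 3.** *Let $\Sigma$ be a database signature.*

*(a) If all relation symbols are at most unary, a cover in dag-format of size $O(n)$ can be computed in time $O(n\log n)$.*

*(b) Otherwise there are inputs of size $O(n)$ all of whose covers have at least $n^2$ distinct atoms. So the quadratic bound is optimal, even for circuits.*

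*Proof.* (a) Flatten the input. Let $\approx$ be the least equivalence on $V$ that contains the equations between variables in $\phi$ and is closed under the following rule: if $f(a)=b$ and $f(a')=b'$ are in $\phi$ and $a\approx a'$, then $b\approx b'$. Congruence closure computes it in time $O(n\log n)$ [3]. Output $\bot$ if, for some $a\approx b$, the formula $\phi$ contains $a\ne b$ or contains both $R(a)$ and $\neg R(b)$.

Otherwise, name each class containing a parameter by one of its parameters. Search the graph that has an edge from the class of $a$ to the class of $b$ for each $f(a)=b$ in $\phi$. On reaching an unnamed class from a class named $t$, give it the name $f(t)$, stored as one explicit definition. Output the conjunction $\psi$ of:

- the equations between each parameter and the name of its class;
- the literals of $\phi$ whose variables all lie in named classes, with these variables replaced by their names.

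This takes linear time. Since $\phi$ implies that each variable of a named class equals its name, $\phi$ implies $\psi$.

Conversely, let $(\mathcal M,\mathcal I)$ satisfy $\psi$. Map named classes to the values of their names, and the other classes to distinct new elements. This is a state $h$. Define does not apply, because successors of named classes are named. Conflict (C1) is excluded by $\psi$.

Linked variables have equal values. This is clear for an equation between variables. For $f(a)=b$ and $f(a')=b'$ with $h(a)=h(a')$, either this value is new and $a\approx a'$, or both literals are true in $\mathcal M$. So neither Merge nor (C2) applies. Finally, (C3) is excluded by $\psi$ for values in $\mathcal M$, and by the initial test for new values. By Lemmas 2 and 1, $\psi$ is a cover.

(b) Let $R$ have arity at least 2. The cover of
$$\exists e\ \Bigl(\bigwedge_{i\le n}R(e,\dots,e,y_i)\wedge\bigwedge_{j\le n}\neg R(e,\dots,e,z_j)\Bigr)$$
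is $\bigwedge_{i,j}y_i\ne z_j$. It is true in $\mathcal M_*$ under an injective assignment avoiding $*$. Changing the value of $z_j$ to that of $y_i$ makes it false. Up to orientation, the only atom affected is $y_i=z_j$. Hence every cover contains all $n^2$ of these atoms. ∎

## 6 Conclusions and Future Work

The worst-case cost of EUF-covers is governed by the arities in the signature. With only unary symbols, covers have linear dag size. Adding a relation of higher arity makes the size quadratic. With function symbols of maximal arity $r\ge2$, each eliminated variable costs asymptotically a factor $n^{1-1/r}$.

Lower-order terms remain open. In particular, we do not know whether the circuit bound $2^{O(k)}n^{\alpha k+O(1)}$ also holds for formulae written out in full. Our algorithm is designed for the worst case and lists all of $\mathcal U$ even on easy inputs. A practical version would have to generate dictionaries on demand.
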